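\documentclass[final,5p,times,twocolumn,nopreprintline]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{H_{\mathrm{bin}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\begin{frontmatter}

\title{Event Anchoring in a Relativistic Vacuum:\\ Sharp Freezing Times and a Volume Law for Records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An outcome is anchored once it is locally classical, redundantly recorded, and irrecoverable. Zhang obtained the time at which this happens for a qubit colliding with independent qubits, and left its derivation from quantum field theory open. In that model, as in the standard product environments of quantum Darwinism, the number of records grows linearly with the decoherence exponent $\Gamma$.

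We solve the problem for a qubit probe coupled to a massless scalar field in four dimensions. The treatment is nonperturbative, the fragments are the local algebras of disjoint balls, and all vacuum correlations are kept. We prove that the number of records is a fixed multiple of $\int|\langle\phi\rangle|^3$, up to an arbitrarily small relative error and a term linear in $\Gamma$. The largest possible redundancy is therefore asymptotic to $(\pi^2/8)(\Gamma/d_c)^{3/2}$, where $d_c$ depends only on the required record quality. At a given decoherence rate, the shortest time needed to form $R$ records scales as $R^{2/3}$ instead of $R$, and we find its constant. The Coulomb field of a strong charge also produces records in excess of the linear law. For a steadily radiating probe we recover the collision-model formula, with the cost of a record multiplied by the inverse Kepler density $\sqrt{18}/\pi$.

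The results concern the formation of records in a free field. They make no statement about the selection of a single outcome.
\end{abstract}
\end{frontmatter}

\section{Introduction: From Collisions to Quantum Fields}

Relativity treats events as given, whereas a quantum theory has to say when an interaction has left a definite record. Zhang \cite{Zhang} proposed three operational conditions for this: (A) the system looks classical, (B) at least $R_*$ fragments of the environment each reveal the outcome, and (C) the reduced channel is close to a classical readout. The first time at which all three hold is the freezing time $t_*$. The main result of Ref.~\cite{Zhang} evaluates it in a qubit collision model. Apart from integer rounding,
\begin{equation}
t_*=\Lambda^{-1}\max\{\D,\;R_*\,d_0\}. \label{eq:toy}
\end{equation}
Here $\Lambda$ is the decoherence rate, $\D$ is the amount of decoherence demanded by (A) and (C), and $d_0$ is the amount needed for one record. The second term expresses additivity. If coherence has decayed by $e^{-\Gamma}$, independent fragments share the exponent $\Gamma$, and at most $\Gamma/d_0$ of them hold a record.

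The framework is intended for quantum field theory (QFT), but Ref.~\cite{Zhang} offers only a heuristic link between the collisions and a field, and identifies two obstacles to a derivation. Local algebras are of type III and have no reduced density matrices. Moreover, the vacuum correlates any two regions, so the fragments are not independent.

We overcome both obstacles for the massless scalar field and find that the second one changes the answer. A steadily radiating probe obeys (\ref{eq:toy}) with $d_0$ replaced by $(\sqrt{18}/\pi)d_0$. In general, however, redundancy is not bounded by any multiple of $\Gamma$. Its maximum grows as $\Gamma^{3/2}$, and the optimal freezing time at decoherence rate $\Lambda$ is
\begin{equation}
\Lambda^{-1}\max\bigl\{\D,\;(1+o(1))\,4\pi^{-4/3}d_c\,R_*^{2/3}\bigr\} \label{eq:opt}
\end{equation}
as $R_*\to\infty$. The depth $d_c$ is defined in Proposition~\ref{prop:const} and is comparable to $d_0$ for accurate records. No source does better than (\ref{eq:opt}), and we construct sources that approach it.

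Section~\ref{sec:rel} reviews earlier work. Section~\ref{sec:def} formulates the three conditions on local algebras. Section~\ref{sec:vol} states the counting law for records, and Section~\ref{sec:time} derives the freezing times. Sections~\ref{sec:disc} and \ref{sec:concl} discuss the results and conclude. The longer proofs are in the appendices.

\section{Relation to Decoherence and Quantum Darwinism}
\label{sec:rel}

Redundancy is the central quantity of quantum Darwinism \cite{Zurek}. For scattered photons it grows in proportion to the number of elapsed decoherence times \cite{RZ}. For independent environments its growth rate is set by the quantum Chernoff information \cite{ZRZ}. Studies of bosonic environments have taken the fragments to be sets of frequency or momentum modes \cite{BKZ,TWK}, which are uncorrelated in the vacuum.

Spatially disjoint records were used by Riedel to define branches, under a restriction on the size of the recording regions \cite{Riedel}. Nelson and Riedel applied the idea to cosmological fields, avoiding the Reeh--Schlieder property by allowing records to have small tails \cite{NR}. An operator-algebraic account of objectivity based on quantum codes appears in Ref.~\cite{GCC}. We know of no earlier count of records that uses the local algebras of a relativistic vacuum as fragments.

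Several of our tools are known. The exact dephasing channel of a probe of our type is given in Refs.~\cite{Landulfo,Tjoa}. The link between the local fidelity of coherent states and an optimal extension of the classical data was developed for horizons in Refs.~\cite{DKSW,DS}. Our lower bound on the number of records adapts the covering methods that Birman and Solomyak \cite{BS} and Rozenblum \cite{Roz} introduced in approximation and spectral theory. The sharp constants rest on theorems of Hales \cite{Hales} and Lieb \cite{Lieb}. The new results are Theorems~\ref{thm:count} and \ref{thm:time} and Corollary~\ref{cor:max}.

\section{Freezing on Local Algebras: Definition and Criterion}
\label{sec:def}

\subsection{Model}

Consider the real massless scalar field in $3+1$ dimensions, with vacuum $\Omega$ and canonical fields $\phi,\Pi$. Put $\omega=(-\nabla^2)^{1/2}$, so that the vacuum variances of $\phi(g)$ and $\Pi(h)$ are $\frac12\ip g{\omega^{-1}g}$ and $\frac12\ip h{\omega h}$. We identify real Cauchy data $z=(f,p)\in\dot H^{1/2}\times\dot H^{-1/2}$ with the one-particle vector $(\omega^{1/2}f+i\omega^{-1/2}p)/\sqrt2\in L^2(\R^3)$. The Weyl operator $W(z)$ displaces $\phi$ by $f$ and $\Pi$ by $p$. It satisfies $\ip\Omega{W(z)\Omega}=e^{-\Gamma(z)}$, where
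\begin{equation}
\Gamma(z)=\tfrac12\|z\|^2=\tfrac14\ip f{\omega f}+\tfrac14\ip p{\omega^{-1}p}. \label{eq:Gamma}
\end{equation}

A qubit probe starts in $\cos(\alpha/2)|0\rangle+\sin(\alpha/2)|1\rangle$ and couples to the field through
\[
H_{\rm int}(t)=-|1\rangle\langle1|\otimes\int J(t,x)\phi(x)\,d^3x .
\]
The source $J$ is real and smooth, and vanishes for $t\le0$ and for $|x|\ge1$. The exact state at time $t$ is
\[
\cos(\alpha/2)|0\rangle\,\Omega+e^{i\beta(t)}\sin(\alpha/2)|1\rangle\,W(z_t)\Omega ,
\]
where $\beta$ is a real phase, $z_t=(u,\partial_tu)$, and $u$ is the retarded solution of $(\partial_t^2-\nabla^2)u=J$. In momentum space, with measure $d^3k/(2\pi)^3$,
\begin{equation}
z_t(k)=\frac{i}{\sqrt{2|k|}}\int_0^te^{-i|k|(t-t')}\hat J(t',k)\,dt'. \label{eq:zt}
\end{equation}
We write $\Gamma(t)=\Gamma(z_t)$.

\subsection{Conditions (A) and (C): Classicalization and Irrecoverability}

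Condition (A) requires the probe state to be within $\varepsilon_d$ of its diagonal part in trace norm. Condition (C) requires the reduced channel to be within $\varepsilon_{eb}<1$, in diamond norm, of a channel that measures the pointer and prepares diagonal states.

The reduced channel multiplies coherences by $e^{-\Gamma(t)}$ and a phase. The two distances are therefore $|\sin\alpha|e^{-\Gamma(t)}$ and $e^{-\Gamma(t)}$ \cite[Appendix A]{Zhang}. Both conditions hold exactly when
\begin{equation}
\Gamma(t)\ge\D:=\max\Bigl\{\ln\frac{|\sin\alpha|}{\varepsilon_d},\ \ln\frac1{\varepsilon_{eb}}\Bigr\}. \label{eq:AC}
\end{equation}
Allowing all entanglement-breaking channels in (C) changes nothing. The Choi state has overlap $(1+e^{-\Gamma})/2$ with a maximally entangled vector, while separable states have overlap at most $1/2$, so the distance is still $e^{-\Gamma}$.

\subsection{Condition (B): Records in Local Algebras}

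For open $O\subset\R^3$, let $\A(O)$ be the von Neumann algebra generated by the Weyl operators of smooth data with compact support in $O$ \cite{Haag}. Disjoint regions have commuting algebras. Let $\sigma_0,\sigma_1$ be the states of $\A(O)$ defined by $\Omega$ and $W(z)\Omega$, and let $\bar\sigma$ be their mean. As in Ref.~\cite{Zhang}, we evaluate (B) for equally likely outcomes. The information about the outcome in $O$, in bits, is
\[
I_O(z)=\tfrac12S(\sigma_0\|\bar\sigma)+\tfrac12S(\sigma_1\|\bar\sigma),
\]
where $S$ is Araki's relative entropy \cite{OP}. This is the Holevo information, written so that no density matrix is needed.

\begin{defn}[Records and redundancy]
Fix $\delta\in(0,1)$. A region $O$ is a record if $I_O(z)\ge1-\delta$. The redundancy $R_\delta(z)$ is the largest number of pairwise disjoint open balls, of arbitrary radii, that are records.
\end{defn}

Condition (B) is $R_\delta(z_t)\ge R_*$, and $t_*$ is the infimum of the times at which this and (\ref{eq:AC}) both hold. With $\Hb$ the binary entropy, the depth $d_0$ in (\ref{eq:toy}), called $d_B$ in Ref.~\cite{Zhang}, is defined by $\Hb\bigl((1+e^{-d_0})/2\bigr)=1-\delta$.

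The information is controlled by a local decoherence exponent,
\begin{equation}
\gamma_O(f,p)=\sup_g\frac{\ip fg^2}{4\ip g{\omega^{-1}g}}+\sup_h\frac{\ip ph^2}{4\ip h{\omega h}}, \label{eq:gamma}
\end{equation}
where $g,h$ range over nonzero real functions in $C_c^\infty(O)$. Its square root is a seminorm.

\begin{prop}[Local information]\label{prop:loc}
$I_O(z)$ is nondecreasing in $O$ and depends only on the restriction of $z$ to $O$. Moreover:
\begin{enumerate}
\item[(a)] $\gamma_O(z)=\min\{\Gamma(z'):z'=z\text{ on }O\}$.
\item[(b)] $1-e^{-\gamma_O}\le I_O\le\Hb\bigl((1+e^{-\gamma_O})/2\bigr)$.
\item[(c)] $|I_O(z)-I_O(z')|\le m(\gamma_O(z-z'))$ for a universal nondecreasing function $m$ with $m(0^+)=0$.
\item[(d)] $y\mapsto I_O(\sqrt y\,z)$ is concave and nondecreasing on $[0,\infty)$.
\end{enumerate}
\end{prop}

The proof is in \ref{app:loc}. One family of local states plays a special role.

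\begin{prop}[Constant field]\label{prop:const}
Suppose $(f,p)=(a,0)$, with $a$ constant, on a ball $B$ of radius $\rho$. Then $\gamma_B=\pi^2a^2\rho^2/4$, and $I_B=\iota(\gamma_B)$ for a universal nondecreasing function $\iota$. The equation $\iota(d_c)=1-\delta$ has exactly one solution, and
\[
d_0\le d_c\le\ln(1/\delta).
\]
\end{prop}
\begin{proof}
The vacuum is invariant under translations, under $\phi\to-\phi$, and under the dilations
\begin{equation}
(f,p)\mapsto\bigl(\kappa f(\kappa x),\kappa^2p(\kappa x)\bigr). \label{eq:dil}
\end{equation}
Hence $\gamma_B$ and $I_B$ depend only on $|a|\rho$, and we may take the unit ball.

The operator $\omega^{-1}$ has kernel $1/(2\pi^2|x-y|^2)$. By M.~Riesz's formula \cite{Landkof}, the density $g_0=(1-|x|^2)^{-1/2}$ on $B$ has constant potential on $B$. Evaluating at the centre gives $\omega^{-1}g_0=1$ there, and $\int g_0=\pi^2$. Since $g_0\in L^{3/2}\subset\dot H^{-1/2}$, it is a limit of admissible test functions in (\ref{eq:gamma}). By the Cauchy--Schwarz inequality it attains the supremum, which gives $\gamma_B=\pi^2a^2/4$.

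By Proposition~\ref{prop:loc}, $\iota$ is continuous, concave and nondecreasing, with $\iota(0)=0$ and $\iota(\infty)=1$. It is thus strictly increasing wherever it is below $1$. The bounds on $d_c$ follow from part (b).
\end{proof}

For small $\delta$ one has $d_0\sim\frac12\ln(1/\delta)$, and \ref{app:chern} shows that
\begin{equation}
d_c\sim\frac{\pi^2}{2\pi^2-8}\,\ln\frac1\delta . \label{eq:dc}
\end{equation}

We use balls because they are the bases of double cones. Some restriction on shape is necessary, since otherwise redundancy becomes infinite at finite $\Gamma$.

\begin{prop}[Unrestricted shapes]
If $O$ is bounded and $\gamma_O(f,0)>\ln(1/\delta)$, then for every $N$ it contains $N$ disjoint open records.
\end{prop}
\begin{proof}
Choose $g$ for which the first quotient in (\ref{eq:gamma}) exceeds $\ln(1/\delta)$. Take smooth periodic functions $b_1,\dots,b_N$ on $\R$ with mean one and disjoint supports. As $\kappa\to\infty$, each $g(x)b_j(\kappa x_1)$ tends weakly to $g$ in $L^2(O)$. The embedding $L^2(O)\subset\dot H^{-1/2}$ is compact, so the quotients converge. For large $\kappa$, Proposition~\ref{prop:loc}(b) shows that disjoint neighbourhoods of the $N$ supports are records.
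\end{proof}

\section{A Volume Law for Records}
\label{sec:vol}

Suppose the mean field has size $a$ across a region of diameter $L$. Then $\Gamma$ is of order $a^2L^2$, an area law. By Proposition~\ref{prop:const}, a ball is a record once its radius reaches $s/|a|$, where
\[
s=2\sqrt{d_c}/\pi .
\]
The number of such balls that fit is of order $|a|^3L^3$, a volume law. A densest packing has $1/(4\sqrt2\rho^3)$ balls of radius $\rho$ per unit volume, which suggests the count
\begin{equation}
V(z)=\frac{1}{4\sqrt2\,s^3}\int|f|^3=\frac{\pi^3}{32\sqrt2\,d_c^{3/2}}\int|f|^3 . \label{eq:V}
\end{equation}
The next theorem shows that this count is correct for all data, including rough data and data that vary on many scales.

\begin{thm}[Counting law]\label{thm:count}
For every $\delta\in(0,1)$ and $\varepsilon>0$ there is a constant $C_{\delta,\varepsilon}$ such that, for all $z$ with $\Gamma(z)<\infty$,
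\begin{equation}
|R_\delta(z)-V(z)|\le\varepsilon V(z)+C_{\delta,\varepsilon}\,\Gamma(z). \label{eq:count}
\end{equation}
\end{thm}

The proof is in \ref{app:count}.

\begin{cor}[Maximal redundancy]\label{cor:max}
For fixed $\delta$ and $G\to\infty$,
\[
\sup_{\Gamma(z)\le G}R_\delta(z)=\Bigl(\frac{\pi^2}8+o(1)\Bigr)\Bigl(\frac G{d_c}\Bigr)^{3/2}.
\]
\end{cor}
\begin{proof}
Lieb's sharp Sobolev inequality states that $\ip f{\omega f}\ge(2\pi^2)^{1/3}\|f\|_3^2$, with equality for multiples of $(1+|x|^2)^{-1}$ \cite{Lieb,LL}. With (\ref{eq:Gamma}) and (\ref{eq:V}) it gives
\begin{equation}
V(z)\le(\pi^2/8)\bigl(\Gamma(z)/d_c\bigr)^{3/2}, \label{eq:Vmax}
\end{equation}
with equality for these profiles and $p=0$. Apply (\ref{eq:count}), and let first $G\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Freezing Times and Anchoring Regimes}
\label{sec:time}

Let $\chi$ be a smooth nondecreasing switching function, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. All spatial profiles below are smooth and supported in the unit ball.

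\begin{thm}[Freezing times]\label{thm:time}
Fix $\delta\in(0,1)$.

\emph{(i) Steady emission.} Let $J=\chi(t)\,\mathrm{Re}\sum_mj_m(x)e^{-i\nu_mt}$ be a finite sum with distinct $\nu_m>0$. Suppose that
\[
\Lambda=\sum_m\frac{\nu_m}{64\pi^2}\int_{S^2}|\hat j_m(\nu_mn)|^2\,dn>0 .
\]
Then $\Gamma(t)\sim\Lambda t$ and $R_\delta(z_t)\sim(\pi/\sqrt{18})\Lambda t/d_0$ as $t\to\infty$. Consequently
\begin{equation}
t_*\sim\Lambda^{-1}\max\bigl\{\D,\;(\sqrt{18}/\pi)R_*d_0\bigr\} \label{eq:steady}
\end{equation}
as the maximum tends to infinity.

\emph{(ii) Optimal source.} The infimum of $t_*$ over all sources with $d\Gamma/dt\le\Lambda$ is given by (\ref{eq:opt}). The $o(1)$ term vanishes as $R_*\to\infty$, uniformly in $\D$ and $\Lambda$.

\emph{(iii) Static charge.} Let $J=q\chi(t)j(x)$ with $q>0$ and $\int j=1$, and put $\Lambda_q=q^2/4\pi^2$. Then
\begin{multline}
\ln(2+t_*)=\max\Bigl\{\frac\D{\Lambda_q},\\
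(1+o(1))\frac{64\sqrt2}{\pi^4}R_*\Bigl(\frac{d_c}{\Lambda_q}\Bigr)^{3/2}\Bigr\}+O(1) \label{eq:static}
\end{multline}
as $q\to\infty$, with both error terms uniform in $\D$ and $R_*$.
\end{thm}

\begin{proof}
(i) The asymptotics of $\Gamma$ and $R_\delta$ are proved in \ref{app:steady}. Both quantities are bounded on bounded time intervals, by (\ref{eq:count}) and (\ref{eq:Vmax}). Equation~(\ref{eq:steady}) follows.

(ii) Put $G_*=d_c(8R_*/\pi^2)^{2/3}=4\pi^{-4/3}d_cR_*^{2/3}$. Whenever the three conditions hold, (\ref{eq:AC}) and Corollary~\ref{cor:max} give
\[
\Lambda t\ge\Gamma(t)\ge\max\{\D,(1-o(1))G_*\}.
\]

For the converse fix $\varepsilon>0$. Smooth compactly supported functions are dense in $\dot H^{1/2}$, so we can choose one, $f$, with $\Gamma(f,0)=1$ and with (\ref{eq:Vmax}) as close to equality as we wish. By Theorem~\ref{thm:count} the choice can be made so that, for all large $R_*$,
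\[
R_\delta(\sqrt G f,0)\ge R_*\quad\text{whenever }G\ge(1+\varepsilon)G_* .
\]
Take $G=\max\{\D,(1+\varepsilon)G_*\}$ and any $T>G/\Lambda$. Choose a smooth $a(t)$ that vanishes for $t\le0$, equals $\sqrt G$ for $t\ge T$, and satisfies $\max\,(a^2)'<\Lambda$. Put $u=a(t)\,\kappa f(\kappa x)$ and $J=(\partial_t^2-\nabla^2)u$. Then
\[
\Gamma(t)=a(t)^2+\tfrac14\kappa^{-2}\,a'(t)^2\ip f{\omega^{-1}f}.
\]
For large $\kappa$, the source is supported in the unit ball and $d\Gamma/dt\le\Lambda$. For $t\ge T$ the data are a dilation (\ref{eq:dil}) of $(\sqrt Gf,0)$, so all three conditions hold. Hence $t_*\le T$.

(iii) Put $L=\ln(2+t)$. For $t\ge1$, Eq.~(\ref{eq:zt}) gives
\[
|z_t(k)|^2=\frac{q^2|\hat j(k)|^2}{2|k|^3}\Bigl|1-e^{-i|k|t}\!\int\chi'(t')e^{i|k|t'}dt'\Bigr|^2 .
\]
The last integral and $\hat j(k)$ both equal $1+O(|k|)$, and $\hat j$ decays rapidly. Since $\int_0^1|1-e^{-ikt}|^2dk/k=2L+O(1)$, we obtain $\Gamma(t)=\Lambda_q(L+O(1))$.

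The retarded solution vanishes for $r=|x|\ge t+1$ and is $O(q/(1+r))$ everywhere. For $2\le r\le t-2$ it equals $q/4\pi r+O(q/r^2)$. Thus $\int|u|^3=q^3(L+O(1))/16\pi^2$, and
\[
V(z_t)=\frac{\pi^4}{64\sqrt2}\Bigl(\frac{\Lambda_q}{d_c}\Bigr)^{3/2}(L+O(1)).
\]
Both estimates also hold trivially for $t\le1$. The term $C_{\delta,\varepsilon}\Gamma$ in (\ref{eq:count}) is smaller than $V$ by a factor of order $1/q$. Therefore $R_\delta(z_t)$ is given by the same expression with $L$ replaced by $(1+o(1))L$, uniformly in $t$. Solving $\Gamma\ge\D$ and $R_\delta\ge R_*$ for $L$ gives (\ref{eq:static}).
\end{proof}

\begin{table}[t]
\centering
\caption{Leading behaviour of the redundancy in terms of the decoherence exponent.}
\label{tab}
\begin{tabular}{ll}
\toprule
Setting & $R_\delta$\\
\midrule
Weak independent collisions \cite{Zhang} & $\Gamma/d_0$\\
Steady emission & $(\pi/\sqrt{18})\,\Gamma/d_0$\\
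Static charge, large $q$ and $t$ & $\pi^3q\,\Gamma/(128\sqrt2\,d_c^{3/2})$\\
Optimal source & $(\pi^2/8)(\Gamma/d_c)^{3/2}$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} compares the regimes. Part (i) derives the collision-model law from QFT. Far from the probe a record occupies many wavelengths and its state is nearly pure, so only the packing density of balls corrects (\ref{eq:toy}).

Parts (ii) and (iii) have no counterpart in the collision model. Letting $R_*\to\infty$ and then $\delta\to0$, Eq.~(\ref{eq:dc}) makes the optimal time for condition (B) fully explicit:
\[
\frac{2\ln(1/\delta)}{(\pi^2-4)\,\Lambda}\,(\pi R_*)^{2/3}.
\]
In (\ref{eq:toy}), the tolerances alone decide which term is larger. In (\ref{eq:static}), the ratio of the second term to the first is proportional to $1/q$. Increasing the coupling can therefore move a static charge from the redundancy-limited regime into the irrecoverability-limited one.

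\section{Discussion}
\label{sec:disc}

\subsection{Permanence of Records}

For the three sources used in Theorem~\ref{thm:time}, the conditions eventually hold at all later times. This is not true of every source. If $J$ has compact support in spacetime, then $\Gamma$ is constant at late times, while $u$ is $O(1/t)$ on a shell of volume $O(t^2)$. Hence $V(z_t)\to0$, and Theorem~\ref{thm:count} gives
\[
\limsup_{t\to\infty}R_\delta(z_t)\le C_{\delta,1}\Gamma .
\]
Now scale such a source by a large factor $\lambda$. At any fixed time with $u\neq0$, the redundancy is of order $\lambda^3$, whereas at late times it is $O(\lambda^2)$. For intermediate $R_*$, condition (B) is met and later lost. In a field theory, a first-passage definition of $t_*$ does not by itself guarantee a permanent anchor.

\subsection{Scope and Limitations}

The volume law requires $\phi$ itself to be observable. If observers can measure only $\nabla\phi$ and $\Pi$, constants are invisible to them. Proposition~\ref{prop:loc}(b) and Eq.~(\ref{eq:sum}) below then give $R_\delta\le C\Gamma/d_0$. We therefore do not claim the law for gauge fields.

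Condition (C) concerns recovery by operations on the probe alone. Coherence lost to a field bound to the probe can return when the coupling is removed, which is Unruh's false decoherence \cite{Unruh}. The excess redundancy does not depend on this effect: in the example above, the fixed time may be taken after the source has been switched off.

We have treated a free massless field, a coupling that commutes with the pointer, and balls on one inertial time slice. The constants $C_{\delta,\varepsilon}$ have not been optimized, so the sharp statements are asymptotic. Interacting fields, thermal states and a maximization over Cauchy surfaces remain open.

\section{Conclusion}
\label{sec:concl}

The three anchoring conditions can be evaluated in a relativistic QFT without assuming independent fragments. The collision-model formula describes steady radiation, once the Kepler factor is included. It is not the general law. Records in the scalar vacuum obey a volume law, their number can grow as $\Gamma^{3/2}$, and the fastest anchoring at a fixed decoherence rate takes a time of order $R_*^{2/3}$.

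\appendix

\section{Information in a Local Algebra}
\label{app:loc}

We prove Proposition~\ref{prop:loc}. Choose increasing finite-dimensional spaces $\mathcal V_n\subset C_c^\infty(O)$ whose union is $H^1$-dense in $C_c^\infty(O)$. The Weyl operators of $\mathcal V_n\times\mathcal V_n$ generate type I algebras that increase to $\A(O)$. Relative entropy is monotone under restriction and converges along such a sequence \cite{OP}. Thus $I_O$ is an increasing limit of ordinary Holevo quantities of Gaussian states, and dimension-independent inequalities carry over to it.

Conjugation by $W(z)$ multiplies $W(\xi)$ by a phase determined by $\mathrm{Im}\ip z\xi$. This symplectic form is local, so $I_O(z)$ depends only on $z$ in $O$.

(a) The spaces $\dot H^{1/2}$ and $\dot H^{-1/2}$ are dual. The least norm of an extension of a functional from a subspace equals its norm on that subspace, which is (\ref{eq:gamma}).

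(b) For the upper bound, replace $z$ by the minimizer in (a) and enlarge $\A(O)$ to all bounded operators. The two states become pure, with overlap $e^{-\gamma_O}$.

For the lower bound, measure $\phi(g)+\Pi(h)$. The two outcome distributions are normal, with variance $v=\frac12(\ip g{\omega^{-1}g}+\ip h{\omega h})$ and means differing by $\ell=\ip fg+\ip ph$. Their Bhattacharyya coefficient is $e^{-\ell^2/8v}$. It bounds the conditional entropy of the pointer value from above, because $\Hb(x)\le2\sqrt{x(1-x)}$. Finally, $\sup_{g,h}\ell^2/8v=\gamma_O$.

(c) Let $\xi$ be the minimal extension of $z-z'$ from $O$. The data $z$ and $z'+\xi$ define the same state on $\A(O)$. The coherent vectors of $z'+\xi$ and $z'$ have overlap of modulus $e^{-\gamma_O(z-z')}$. The local states of $z$ and $z'$ are therefore within trace distance $(1-e^{-2\gamma_O(z-z')})^{1/2}$. The Holevo quantity of two states is uniformly continuous in trace distance, independently of the dimension \cite{Shirokov}.

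(d) Take copies $E_1,\dots,E_n$ of a finite-mode algebra, all displaced by $z$ if the pointer value $X$ is $1$. An orthogonal mixing of the copies preserves the product vacuum and turns $(z,\dots,z)$ into $(\sqrt n\,z,0,\dots,0)$. The information at displacement $\sqrt n\,z$ thus equals $I(X:E_1\cdots E_n)$. By conditional independence, its increment is
\[
I(X:E_{n+1}|E_1\cdots E_n)=I(X:E_1)-I(E_1\cdots E_n:E_{n+1}).
\]
This is nonnegative and nonincreasing in $n$. Applying this to $z/\sqrt N$ gives concavity and monotonicity on each grid $\mathbb N/N$, and (c) extends them to all $y$. \hfill$\square$

\section{Proof of the Counting Law}
\label{app:count}

\subsection{Packing and oscillation estimates}

Let $N(L,\rho)$ be the largest number of disjoint balls of radius $\rho$ in a cube of side $L$. Then
\begin{equation}
\frac{(L-2\rho)_+^3}{4\sqrt2\,\rho^3}\le N(L,\rho)\le\frac{L^3}{4\sqrt2\,\rho^3}. \label{eq:pack}
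\end{equation}
The lower bound follows by averaging over translates of the face-centred cubic lattice. For the upper bound, repeat the cube periodically and use Hales' theorem that no packing of congruent balls has density above $\pi/\sqrt{18}$ \cite{Hales}.

For a ball or cube $D$, let $f_D$ be the mean of $f$ over $D$, and put
\[
\mu(D)=\iint_{D\times D}\frac{|f(x)-f(y)|^2}{|x-y|^4}\,dx\,dy .
\]
One has $\mu(\R^3)=2\pi^2\ip f{\omega f}\le8\pi^2\Gamma$ \cite[Thm.~7.12]{LL}. When $D$ has unit size, Jensen's inequality gives $\|f-f_D\|_{L^2(D)}^2\le C\mu(D)$. The extension operator $H^{1/2}(D)\to H^{1/2}(\R^3)$ \cite[Thm.~5.4]{DPV} and the Sobolev inequality then yield
\begin{equation}
\begin{aligned}
\|f-f_D\|_{L^3(D)}&\le C_0\,\mu(D)^{1/2},\\
\gamma_D(f-f_D,0)&\le C_0\,\mu(D).
\end{aligned}\label{eq:poin}
\end{equation}
By (\ref{eq:dil}), the same absolute constant $C_0$ works for all sizes.

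Let $B_j$ be finitely many disjoint balls. Take $h_j\in C_c^\infty(B_j)$ with $\ip{h_j}{\omega h_j}=1$, and put $c_j=\ip p{h_j}$ and $h=\sum c_jh_j$. For any $x,y$, at most two of the differences $h_j(x)-h_j(y)$ are nonzero. The double-integral formula therefore gives $\ip h{\omega h}\le2\sum c_j^2$. Since $\sum c_j^2=\ip ph$, the Cauchy--Schwarz inequality gives $\sum c_j^2\le2\ip p{\omega^{-1}p}$. Hence $\sum\gamma_{B_j}(0,p)\le2\Gamma$. Combining this with (\ref{eq:poin}),
\begin{equation}
\sum_j\gamma_{B_j}(f-f_{B_j},p)\le C\,\Gamma . \label{eq:sum}
\end{equation}

Fix $\theta\in(0,\frac12)$ and $K\ge1$. From now on, constants $C$ may depend on $\delta,\theta,K$, but not on the data. Choose $\eta>0$ so that $m(\eta)$ is smaller than both gaps in
\[
\iota\bigl((1-\theta)^2d_c\bigr)<1-\delta<\iota\bigl((1+\theta)^2d_c\bigr).
\]
Call a ball $B$ of radius $\rho$ regular if $\gamma_B(f-f_B,p)\le\eta$. By Propositions~\ref{prop:loc}(c) and \ref{prop:const}, a regular ball satisfies
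\begin{equation}
\begin{aligned}
B\text{ is a record}&\ \Longrightarrow\ \rho|f_B|\ge(1-\theta)s,\\
\rho|f_B|\ge(1+\theta)s&\ \Longrightarrow\ B\text{ is a record}.
\end{aligned}\label{eq:thr}
\end{equation}
By (\ref{eq:sum}), any disjoint family contains at most $C\Gamma$ irregular balls.

\subsection{Upper bound}

Take a finite family of disjoint records and discard the irregular ones. Put $s'=(1-\theta)s$. The function $r\mapsto r|f_{B(x,r)}|$ is continuous and at most $\|f\|_{L^3(B(x,r))}$, so it tends to $0$ as $r\to0$. By (\ref{eq:thr}), we may shrink each remaining ball about its centre to a ball $B_j$ whose radius satisfies $\rho_j|f_{B_j}|=s'$.

Let $Q_j$ be the concentric cube of side $2K\rho_j$, and put
\[
o_j=\rho_j^{-4}\iint_{Q_j\times Q_j}|f(x)-f(y)|^2\,dx\,dy .
\]
If $x,y\in Q_j$, then $\rho_j\ge|x-y|/(2\sqrt3K)$. For each $r$, disjointness allows only $O(K^3)$ indices with $x\in Q_j$ and $r\le\rho_j\le2r$. Summing over dyadic $r$ gives
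\[
\sum_{j:\,x,y\in Q_j}\rho_j^{-4}\le C|x-y|^{-4},
\]
and hence $\sum o_j\le C\Gamma$. Discard the at most $C\Gamma$ balls with $o_j>\theta^3s'^2$, and let $R'$ be the number that remain.

For each of these, Jensen's inequality gives $\int_{Q_j}|f-f_{B_j}|^2\le\rho_jo_j$. Define
\[
A_j=\{x\in Q_j:|f(x)-f_{B_j}|\le\theta s'/\rho_j\}.
\]
Chebyshev's inequality gives $|Q_j\setminus A_j|\le\theta\rho_j^3\le\theta|Q_j|$. Therefore
\begin{equation}
\int_{A_j}|f|^3\ge(1-\theta)^4(2K)^3s'^3. \label{eq:mass}
\end{equation}

If $x\in A_j$, then $\rho_j$ lies between $\rho_\pm=(1\pm\theta)s'/|f(x)|$, and $B_j$ lies in the cube of side $2(K+1)\rho_+$ centred at $x$. By (\ref{eq:pack}), each point $x$ belongs to at most
\[
\frac{(2K+2)^3}{4\sqrt2}\Bigl(\frac{1+\theta}{1-\theta}\Bigr)^3
\]
of the sets $A_j$. Summing (\ref{eq:mass}) over $j$ yields
\[
R'\le(1+1/K)^3(1+\theta)^3(1-\theta)^{-10}\,V .
\]
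For small $\theta$ and large $K$, this proves $R_\delta\le(1+\varepsilon)V+C\Gamma$.

\subsection{Lower bound}

Put $\zeta=(\theta s/C_0)^2$ and $M=2(1+2\theta)s/\theta$. If $\mu(\R^3)\le\zeta$, the Sobolev inequality gives $V\le C\mu(\R^3)^{3/2}\le C\Gamma$, and there is nothing to prove. Otherwise take a large cube $Q_0$ with $\mu(Q_0)>\zeta$.

Subdivide $Q_0$ dyadically, stopping at each cube $Q$ as soon as $\mu(Q)\le\zeta$. By absolute continuity of the integral, this gives a finite partition. On each of its cubes, (\ref{eq:poin}) gives $\|f-f_Q\|_{L^3(Q)}\le\theta s$. Let $\ell_Q$ be the side of $Q$ and put $m_Q=\ell_Q|f_Q|$. Call $Q$ high if $m_Q\ge M$, and low otherwise.

\paragraph{High cubes}
Pack $Q$ with balls of radius $\rho=(1+2\theta)s/|f_Q|$. The choice of $M$ ensures $2\rho\le\theta\ell_Q$. By (\ref{eq:pack}), we obtain at least
\[
\frac{(1-\theta)^3m_Q^3}{4\sqrt2\,(1+2\theta)^3s^3}
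\]
balls. For each of them, H\"older's inequality gives $\rho|f_B-f_Q|\le\theta s$, so $\rho|f_B|\ge(1+\theta)s$. By (\ref{eq:thr}), the regular ones are records. Also $\|f\|_{L^3(Q)}\le m_Q+\theta s\le(1+\theta)m_Q$. Summing over the high cubes,
\begin{equation}
R_\delta\ge\frac{(1-\theta)^3}{(1+\theta)^3(1+2\theta)^3}\,\frac{\int_{\rm high}|f|^3}{4\sqrt2\,s^3}-C\Gamma . \label{eq:high}
\end{equation}

\paragraph{Low cubes}
Let $x$ lie in a low cube $Q$. The parent of $Q$ has $\mu>\zeta$ and lies within distance $2\sqrt3\ell_Q$ of $x$. By continuity there is a ball $D_x$ centred at $x$, of radius at most $2\sqrt3\ell_Q$, with $\mu(D_x)=\zeta$. At least a fixed fraction of its volume lies in $Q$.

We have $\|f\|_{L^3(Q)}\le M+\theta s$ and $\|f-f_{D_x}\|_{L^3(D_x)}\le\theta s$. On $D_x\cap Q$ these bounds give
\[
|f_{D_x}|\,|D_x\cap Q|^{1/3}\le M+2\theta s,
\]
and hence $\|f\|_{L^3(D_x)}\le C$.

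Besicovitch's theorem \cite{Mattila} covers the union of the low cubes by balls $D_x$ whose overlap is at most an absolute constant $N_0$. Each has $\mu=\zeta$, so there are at most $N_0\mu(\R^3)/\zeta$ of them. Therefore $\int_{\rm low}|f|^3\le C\Gamma$.

We may thus replace $\int_{\rm high}$ by $\int_{Q_0}$ in (\ref{eq:high}), at the cost of increasing $C$. The constants do not depend on $Q_0$. Letting $Q_0$ exhaust $\R^3$ and taking $\theta$ small gives $R_\delta\ge(1-\varepsilon)V-C\Gamma$. \hfill$\square$

\section{Records in Steady Radiation}
\label{app:steady}

\subsection{Decoherence rate}

Insert the source of Theorem~\ref{thm:time}(i) into (\ref{eq:zt}). Each time integral is bounded by $C\min\{t,\,||k|\mp\nu_m|^{-1}\}$. The nonresonant terms and the effect of switching are bounded in $L^2$, and cross terms between distinct frequencies are $o(t)$. For the resonant terms, $t^{-1}|\int_0^te^{ixt'}dt'|^2$ tends to $2\pi$ times the Dirac measure at $x=0$. This gives $\Gamma(t)=\Lambda t+o(t)$.

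The same bound on the time integrals shows that, if the source is cut off smoothly to any time window of length $T$, then
\begin{equation}
\Gamma\le C(T+1). \label{eq:window}
\end{equation}

The solution $u$ vanishes for $r\ge t+1$ and is $O(1/(1+r))$ everywhere. For $r\le t-2$ it equals $\mathrm{Re}\sum U_me^{-i\nu_mt}$, where $U_m$ is the outgoing solution of $(-\nabla^2-\nu_m^2)U_m=j_m$. With $n=x/r$,
\[
U_m=e^{i\nu_mr}\,\frac{\hat j_m(\nu_mn)}{4\pi r}+O(r^{-2}),\qquad\nabla U_m=O(r^{-1}).
\]
Define
\[
w(y)=\sum_m\frac{\nu_m|\hat j_m(\nu_my/|y|)|^2}{64\pi^2|y|^2},
\]
so that $\int_{|y|<1}w=\Lambda$.

\subsection{Information in a distant ball}

\begin{prop}\label{prop:far}
Let $t\to\infty$, and let $B$ have centre $x_t$ and radius $\rho=bt^{2/3}$, with $b>0$ fixed. Suppose $x_t/t\to y$ with $0<|y|<1$. Then $I_B(z_t)\to\Hb\bigl((1+e^{-\gamma})/2\bigr)$, where $\gamma=\frac{4\pi}3b^3w(y)$.
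\end{prop}
\begin{proof}
For real $\psi\in C_c^\infty(\R^3)$, put $\psi_t(x)=\psi((x-x_t)/\rho)$ and $v_m=\psi_tU_me^{-i\nu_mt}$. The norms $\|v_m\|_2$ are bounded. The function $e_m=(\omega^2-\nu_m^2)v_m$ contains only terms with derivatives of $\psi_t$, so $\|e_m\|_2=O(1/\rho)$. By the Sobolev and H\"older inequalities,
\[
\|\omega^{-1/2}e_m\|_2\le C\|e_m\|_{3/2}=O(\rho^{-1/2}).
\]
For $\nu>0$ we have the pointwise bounds
\begin{align*}
|\omega^{1/2}-\nu^{1/2}|&\le\nu^{-3/2}|\omega^2-\nu^2|,\\
|\omega^{-1/2}-\nu^{-1/2}|&\le\nu^{-2}\omega^{-1/2}|\omega^2-\nu^2| .
\end{align*}
It follows that $\omega^{\pm1/2}v_m=\nu_m^{\pm1/2}v_m+o(1)$ in $L^2$.

The cut-off data $z_\psi=\sum_m(\mathrm{Re}\,v_m,\nu_m\mathrm{Im}\,v_m)$ therefore correspond to the vector $\sum_m(\nu_m/2)^{1/2}v_m+o(1)$. Replacing each $v_m$ by $iv_m$ gives data $z'_\psi$, also supported in $\operatorname{supp}\psi_t$, with $z'_\psi=iz_\psi+o(1)$. Approximate eigenvectors of $\omega^2$ with distinct eigenvalues are asymptotically orthogonal. Hence, for any two cutoffs,
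\begin{equation}
\ip{z_{\tilde\psi}}{z_\psi}\to2b^3w(y)\int\tilde\psi\,\psi . \label{eq:gram}
\end{equation}

Take $\tilde\psi=1$ on the unit ball, so that $z_{\tilde\psi}=z_t$ on $B$. Proposition~\ref{prop:loc}(a) gives $\limsup\gamma_B\le b^3w(y)\int\tilde\psi^2$. Letting $\tilde\psi$ approach the indicator of the ball and using part (b) proves the upper bound on $I_B$.

For the lower bound we may assume $w(y)>0$. Take $\psi\ne0$ supported in the open unit ball. The Weyl operators of the real span of $z_\psi$ and $z_\psi'$ generate a one-mode subalgebra of $\A(B)$. Since $z_\psi'=iz_\psi+o(1)$, the vacuum restricted to this mode tends to the pure ground state. By locality of the symplectic form, the displacement of the mode can be computed from $z_{\tilde\psi}$. By (\ref{eq:gram}), the other branch tends to a coherent state whose overlap with the ground state is
\[
\exp\Bigl(-b^3w(y)\,\bigl(\textstyle\int\psi\bigr)^2\big/\int\psi^2\Bigr).
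\]
These one-mode Gaussian states converge in trace norm, so their Holevo quantities converge. Letting $\psi$ approach the indicator of the ball proves the lower bound.
\end{proof}

\subsection{Counting}

Fix a small $\varepsilon>0$. Cover $\{\varepsilon\le|y|\le1-\varepsilon\}$ by finitely many closed cubes $Q$ of a fine grid, all contained in $\{0<|y|<1\}$. For each cube define $b_\pm$ by
\[
\tfrac{4\pi}3b_-^3\bigl(\sup_Qw+\varepsilon\bigr)=d_0=\tfrac{4\pi}3b_+^3\bigl(\inf_Qw-\varepsilon\bigr),
\]
where $b_+$ is used only if $\inf_Qw>\varepsilon$.

By Proposition~\ref{prop:far} and compactness, the following holds for large $t$ and balls centred in $tQ$. Every ball of radius $b_+t^{2/3}$ is a record, and no ball of radius at most $b_-t^{2/3}$ is one. We apply (\ref{eq:pack}) in each cube, for the upper bound after shrinking all records to radius $b_-t^{2/3}$. The largest number of disjoint records centred in these cubes then lies, up to $o(t)$, between
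\[
\frac{\pi t}{\sqrt{18}\,d_0}\sum_Q|Q|\bigl(\inf_Qw-\varepsilon\bigr)_+
\]
and the same expression with $\sup_Qw+\varepsilon$ in place of the last factor.

It remains to count disjoint records centred at $r<\varepsilon t$ or $r>(1-\varepsilon)t$. Every record meets $\{r\le t+1\}$, so by volume only $O(\varepsilon^{-3})$ of them have radius at least $\varepsilon t$. The others lie in $\{r<2\varepsilon t\}$ or in $\{r>(1-2\varepsilon)t\}$.

By Huygens' principle, the data in each of these two regions depend on $J$ only during a time window of length $2\varepsilon t+O(1)$. Cut off the source outside that window. The new data have $\Gamma\le C(\varepsilon t+1)$ by (\ref{eq:window}), and $V=O(\ln t)$ because $u=O(1/(1+r))$. Theorem~\ref{thm:count} bounds the number of these records by $C(\varepsilon t+\ln t)$, with $C$ independent of $\varepsilon$.

Divide by $t$, let $t\to\infty$, refine the grid, and let $\varepsilon\to0$. Both Riemann sums tend to $\Lambda$, so $R_\delta(z_t)/t\to(\pi/\sqrt{18})\Lambda/d_0$. \hfill$\square$

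\section{The Record Depth for Small Information Deficit}
\label{app:chern}

We prove (\ref{eq:dc}). Let $B$ be the unit ball, with constant data $(a,0)$, and let $P(a)$ be the least error probability for discriminating the two states on $\A(B)$. The min-entropy bound and Fano's inequality give $P\le1-I_B\le\Hb(P)$. Thus $P$ and $1-I_B$ have the same exponential decay rate in $a^2$.

The mixing argument of \ref{app:loc} identifies $P(\sqrt n)$ with the error for $n$ copies of the case $a=1$. For faithful normal states, the quantum Chernoff theorem \cite{JOPS} gives the rate $-\ln\min_{0\le\tau\le1}Z_\tau$. Here $Z_\tau$ is the expectation in $\Omega$ of the $\tau$-th power of the relative modular operator, and it is convex in $\tau$. The automorphism $(\phi,\Pi)\mapsto(1-\phi,-\Pi)$ exchanges the two states, so $Z_\tau=Z_{1-\tau}$. The minimum is therefore $Z_{1/2}$, which is the inner product of the two representing vectors in the natural cone.

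The modular conjugation $\mathsf J$ of $\A(B)$ acts by inversion in the unit sphere combined with time reversal \cite{HL}. It sends $W(h,0)$ to $W(\mathcal Kh,0)$, where $\mathcal Kh(x)=|x|^{-2}h(x/|x|^2)$. For $h\in C_c^\infty(B)$, the vector
\[
W(h+\mathcal Kh,0)\Omega=W(h,0)\,\mathsf JW(h,0)\mathsf J\,\Omega
\]
thus lies in the natural cone.

Functions in $C_c^\infty$ that vanish near the sphere are dense in $\dot H^{1/2}$, and $\mathcal K$ is an isometry. Symmetrizing such approximations shows that the $\mathcal K$-invariant function $f_0=\min\{1,|x|^{-2}\}$ is a limit of functions $h+\mathcal Kh$. The cone is closed, so it contains $W(f_0,0)\Omega$. Since $f_0=1$ on $B$, the Chernoff rate is $\Gamma(f_0,0)$.

For a radial function, $\ip{f_0}{\omega f_0}$ is $2\pi$ times the Dirichlet integral of the harmonic extension of $xf_0(|x|)$, $x\in\R$, to the upper half-plane. The map $\xi\mapsto\tanh(\xi/2)$ identifies this half-plane with the strip $0<\mathrm{Im}\,\xi<\pi$. On both edges the boundary value is $\tanh(\mathrm{Re}\,\xi/2)$, whose Fourier transform has modulus $2\pi/|\sinh\pi k|$. The Dirichlet integral is therefore
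\[
8\pi\int_0^\infty\frac{k\tanh(\pi k/2)}{\sinh^2\pi k}\,dk=\frac8\pi\int_0^\infty\frac{y\,dy}{\sinh y\cosh^3y}=\pi-\frac4\pi .
\]
Hence $\Gamma(f_0,0)=(2\pi^2-8)/4$. Since $\gamma_B=\pi^2a^2/4$ and $\iota$ is monotone, $-\ln(1-\iota(\gamma))\sim(2\pi^2-8)\gamma/\pi^2$ as $\gamma\to\infty$. This is (\ref{eq:dc}). \hfill$\square$

\end{document}
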